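\documentclass[11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{figure}{section}

\newcommand{\U}{\mathsf{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cov}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\sol}{\mathtt{sol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\SC}{\textsf{Set Cover}}
\newcommand{\algMain}{\textbf{prefixSetCover}}
\newcommand{\algPatch}{\textbf{patch}}
\newcommand{\algOff}{\textbf{offline}}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1}}

\title{Streaming Set Cover Without Guessing the Optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

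\begin{document}
\maketitle

\begin{abstract}
Har-Peled, Indyk, Mahabadi and Vakilian proved that \SC{} with $n$ elements
and $m\ge n$ sets has an $O(\rho/\delta)$-approximation in $2/\delta$ passes
and $\tO(mn^{\delta})$ space, where $\rho$ is the ratio of an offline
solver. We give a simpler proof. Our algorithm shuffles the elements once
and covers geometrically growing prefixes. It does not guess the optimum,
and its analysis needs no relative approximations and no Chernoff bounds.
The space bound and the validity of the cover hold in every execution, and
the approximation ratio follows from one union bound.

We also give short proofs of the two general lower bounds of the same
paper, for one pass and for several passes, both in a stronger form.
\end{abstract}

\section{Introduction}

An instance of \SC{} consists of a ground set $\U$ of $n\ge2$ elements and
a family $\F$ of $m\ge n$ subsets whose union is $\U$. One looks for a
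smallest subfamily with the same union; we write $\opt$ for its size. In
the streaming version $\U$ is known, while the sets can only be read in
sequential passes, in an arbitrary order. The aim is to find a small cover
with few passes and far less memory than the $mn$ bits of the
input.\footnote{The notations $\tO$ and $\tOm$ suppress factors
polylogarithmic in $m$. A word has $O(\log m)$ bits, and $\log$ is binary.}

The main theorem of Har-Peled et al.~\cite[Theorem~2.8]{HIMV16} turns any
offline $\rho$-approximation algorithm into a streaming
$O(\rho/\delta)$-approximation algorithm with $2/\delta$ passes and
$\tO(mn^\delta)$ space. Here $\rho$ is about $\ln n$ for the greedy
algorithm, and is $1$ for exhaustive search. This paper is about the proof
of that theorem. Figure~\ref{fig:table} lists the relevant bounds.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
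\hline
\textbf{Result} & \textbf{Approximation} & \textbf{Passes} &
\textbf{Space} & \textbf{Guesses $\opt$}\\
\hline\hline
\cite{DIMV14} & $O(4^{1/\delta}\rho)$ & $O(4^{1/\delta})$ &
$\tO(mn^\delta)$ & yes\\
\cite{HIMV16} & $O(\rho/\delta)$ & $2/\delta$ & $\tO(mn^\delta)$ & yes\\
\cite{Ass17} & $1/\delta+\eps$ \ (for $\rho=1$) & $2/\delta+1$ &
$\tO(mn^\delta)$ & yes\\
Theorem~\ref{thm:main} & $2\rho/\delta$ & $2/\delta-1$ &
$\tO(mn^\delta)$ & no\\
\hline\hline
Theorem~\ref{thm:single} & $<3/2$ & $1$ & $\Omega(mn)$ & \\
Theorem~\ref{thm:multi} & $<4/3$ & $p$ & $\Omega(mn/p)$ & \\
\hline
\end{tabular}
\caption{Randomized algorithms (top) and lower bounds (bottom). The
parameter $\eps>0$ is a constant.}
\label{fig:table}
\end{figure}

\mypar{Related work.}
The streaming problem goes back to Saha and Getoor~\cite{SG09}. Demaine et
al.~\cite{DIMV14} introduced \emph{element sampling}: a small cover of a
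random sample covers most of the ground set. The algorithm
of~\cite{HIMV16} combines this with a \emph{size test}, which takes a set
at once if it covers many new sampled elements, and otherwise stores its
projection on the sample. It runs in parallel for $\log n$ guesses of
$\opt$, and the guess determines the sample size. The analysis uses a
Chernoff bound for the size test, and the relative
$(p,\eps)$-approximations of~\cite{HS11} to show that the number of
uncovered elements drops by a factor of $n^\delta$ per iteration.

The simplest proof we know of is Assadi's~\cite{Ass17}, given for
$\rho=1$. It prunes the large sets once, at the start, and replaces
relative approximations by a direct sampling lemma. It still guesses
$\opt$, tracks the decay of the uncovered set, and needs a separate
concentration argument for the memory. Bateni et al.~\cite{BEM17} and Indyk
et al.~\cite{IMR17} obtain a ratio close to $\ln n$ in polynomial time and
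$O(1/\delta)$ passes; these results do not give the case $\rho=1$. Assadi
and Sundaresan~\cite{AS26} treat larger ratios by combining the algorithms
of~\cite{HIMV16} and~\cite{AKL16}.

The tradeoff is now known to be essentially optimal.
Nisan~\cite{Nis02} proved an $\Omega(m)$ communication bound for small
logarithmic ratios. Tight bounds were later found for one
pass~\cite{AKL16}, for space against approximation~\cite{Ass17}, and for
space against passes and approximation together~\cite{AS26}.

\subsection{Our results}

Theorem~\ref{thm:main} recovers every guarantee of
\cite[Theorem~2.8]{HIMV16}, for all $\rho$ and $\delta$, using a variant of
their algorithm. The proof of the upper bound consists of a deterministic
lemma, a union bound and one inequality, and uses no outside result.

Sections~\ref{sec:single} and~\ref{sec:multi} are independent of this
proof. They derive the single pass and multipass lower bounds
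\cite[Theorems~3.1 and~5.4]{HIMV16} by direct reductions. We do not treat
the geometric and sparse variants studied in that paper.

\mypar{Our techniques: Basic idea.}
The earlier algorithms need $\opt$ in order to choose how many uncovered
elements to sample. We avoid this choice. Put the elements in random order,
and suppose that the current solution has $K$ sets and covers some prefix.
Then it misses only $K\cdot\tO(n^\delta)$ elements of a prefix that is
$n^\delta$ times longer. These elements are the next sample, and their
number adjusts to $K$ by itself.

This bounds the sample in terms of \emph{our own solution}, and not in
terms of $\opt$. The size test, with a fixed threshold, then takes at most
$\delta K/2$ sets per iteration. So at most half of the final solution comes
from the size test. The rest comes from $1/\delta$ calls to the offline
solver, each of which returns at most $\rho\cdot\opt$ sets.

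The size test and the two-pass iteration are from~\cite{HIMV16}. Our
sampling lemma is the element sampling of~\cite{DIMV14}, proved for all
solution sizes at once by the Occam's razor argument~\cite{BEHW87}. Solving
a sample and then repairing what is left is the method of
Clarkson~\cite{Cla95} and of Karger, Klein and Tarjan~\cite{KKT95}, and
growing prefixes of a random order are used for greedy graph algorithms
in~\cite{BFS12,ACG15}. What we add is the charging of the size test to the
solution itself, which is what removes the guess.

\mypar{Lower bounds.}
Both reductions write the rows of a bit matrix as sets, and attach a short
label to each row, so that a small cover can point to a single entry of the
matrix.

\section{Streaming Algorithm for Set Cover}

\subsection{Algorithm}

We are given a solver \algOff{} that runs in linear space and returns a
$\rho$-approximate cover of any instance with at most $n$ elements and $m$
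sets. As in~\cite{HIMV16}, $1/\delta$ is a positive integer. Fix a constant
$c\ge1$, which controls the failure probability, and let
\[
  r=\min\bigl\{1/\delta,\ \lceil\log n\rceil\bigr\},\qquad
  b=\lceil n^{1/r}\rceil,\qquad
  \lambda=(c+2)\,b\ln m,\qquad
  s=2r\lambda .
\]
For either value of $r$ we have $b\le 2n^\delta$, and so
$s=O(n^\delta\log m\log n)$.

Order $\U$ uniformly at random, and let $P_i$ be the set of the first
$\min\{b^i,n\}$ elements. Thus $P_1\subseteq\dots\subseteq P_r=\U$.
Iteration $i$ of \algMain{} extends the solution to a cover of $P_i$; see
Figure~\ref{fig:alg}. Sets in the solution are kept by their indices.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.88\textwidth}
\begin{tabbing}
\quad\=\quad\=\quad\=\hspace{7.6cm}\=\kill
\underline{\algMain$(\U,\F,\delta)$:}\\[2pt]
\> order $\U$ at random, \quad $\sol\leftarrow\emptyset$\\
\> \textbf{for} $i=1,\dots,r$ \textbf{do}\\
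\>\> $L_i\leftarrow P_i\setminus\bigcup_{S\in\sol}S$
     \>\> \texttt{// one pass, none if $i=1$}\\
\>\> $\sol\leftarrow\sol\cup\algPatch(L_i)$ \>\> \texttt{// one pass}\\
\> \textbf{return} $\sol$\\[8pt]
\underline{\algPatch$(L)$:}\\[2pt]
\> $\D\leftarrow\emptyset$\\
\> \textbf{for} $S\in\F$ \textbf{do}\\
\>\> \textbf{if} $|S\cap L|\ge s$ \textbf{then}
     $\D\leftarrow\D\cup\{S\}$, \ $L\leftarrow L\setminus S$
     \>\> \texttt{// size test}\\
\>\> \textbf{else} store $S\cap L$\\
\> \textbf{return}
   $\D\cup\algOff(L,\ \text{the stored sets restricted to }L)$
\end{tabbing}
\end{minipage}}
\caption{The algorithm. Its only random step is the initial ordering.}
\label{fig:alg}
\end{figure}

\subsection{Analysis}

\begin{lemma}\label{lem:patch}
For every $L\subseteq\U$, the call $\algPatch(L)$ uses one pass and
$O(ms+n)$ words, and returns at most $|L|/s+\rho\cdot\opt$ sets that cover
$L$.
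\end{lemma}

\begin{proof}
Every stored set has fewer than $s$ elements, which gives the space bound.
Every set of $\D$ removes at least $s$ elements, so $|\D|\le|L|/s$. Let
$L'$ be the part of $L$ that remains after the pass. The sets of $\D$ are
disjoint from $L'$, and for every other set $S$ we stored its intersection
with a superset of $L'$. Hence \algOff{} receives all the nonempty sets
$S\cap L'$ with $S\in\F$. This instance has a cover of size at most $\opt$,
so the solver covers $L'$ by at most $\rho\cdot\opt$ sets.
\end{proof}

\begin{lemma}\label{lem:sample}
With probability at least $1-m^{-c}$, the following holds for all
$i=2,\dots,r$ and all $\Cov\subseteq\F$: if $\Cov$ covers $P_{i-1}$, then it
misses at most $\lambda|\Cov|$ elements of $P_i$.
\end{lemma}

\begin{proof}
Fix $i$ and condition on the unordered set $P_i$. Then $P_{i-1}$ consists
of at least $|P_i|/b$ uniform draws from $P_i$, without replacement. Fix a
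family of $j\ge1$ sets that misses more than $\lambda j$ elements of $P_i$.
Until a missed element is drawn, each draw finds one with probability at
least $\lambda j/|P_i|$. So this family covers $P_{i-1}$ with probability
at most
\[
  \bigl(1-\lambda j/|P_i|\bigr)^{|P_i|/b}\le e^{-\lambda j/b}=m^{-(c+2)j}.
\]
There are at most $m^j$ families of size $j$, and the empty family never
covers $P_{i-1}$. Since $r\le m$, the total failure probability is at most
$(r-1)\sum_{j\ge1}m^{-(c+1)j}=\frac{r-1}{m^{c+1}-1}\le m^{-c}$.
\end{proof}

\begin{theorem}\label{thm:main}
The algorithm \algMain{} always makes at most $2/\delta-1$ passes, uses
$O(mn^\delta\log m\log n)$ words, and returns a cover of $\U$. With
probability at least $1-m^{-c}$, this cover has at most
$(2\rho/\delta)\cdot\opt$ sets.
\end{theorem}

\begin{proof}
There are $2r-1$ passes. Besides the memory of \algPatch{}, which is
reused, we keep only the ordering, $L_i$ and $\sol$, in $O(m)$ words. By
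Lemma~\ref{lem:patch}, $\sol$ covers $P_i$ after iteration $i$, so in the
end it covers $P_r=\U$.

Let $K\ge1$ be the final size of $\sol$, and assume the event of
Lemma~\ref{lem:sample}. Then $|L_i|\le\lambda K$ for every $i$. For $i=1$
this holds because $|L_1|\le b\le\lambda$. For $i\ge2$, apply the event to
the value of $\sol$ at the start of iteration $i$, which covers $P_{i-1}$
and has at most $K$ sets. (This family depends on the ordering, but the
event concerns all families.) Now Lemma~\ref{lem:patch} gives
\[
  K\;\le\;\sum_{i=1}^{r}\Bigl(\frac{|L_i|}{s}+\rho\cdot\opt\Bigr)
   \;\le\;\frac{r\lambda}{s}\,K+r\rho\cdot\opt
   \;=\;\frac K2+r\rho\cdot\opt .
\]
Therefore $K\le 2r\rho\cdot\opt\le(2\rho/\delta)\cdot\opt$.
\end{proof}

Theorem~2.8 of~\cite{HIMV16} also says that, with enough passes, the space
matches Nisan's lower bound up to a factor polylogarithmic in $m$. The same
is true here. Nisan~\cite{Nis02} showed that for some constant $\gamma>0$
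and $n\le m\le 2^{n^\gamma}$, if the sets are split between two players,
then any protocol that approximates $\opt$ within $\frac14\log n$ with error
probability at most $1/3$ exchanges $\Omega(m)$ bits. Hence an
$O(\log n)$-pass algorithm with this ratio needs $\Omega(m/\log n)$ bits.
Take $\rho=1$ and $1/\delta=\lfloor\frac18\log n\rfloor$, for large $n$.
Then $n^\delta=O(1)$, and Theorem~\ref{thm:main} gives the ratio
$\frac14\log n$ with $O(\log n)$ passes and $O(m\log m\log n)$ words.

\begin{remark}
With $s=(1+1/\eps)r\lambda$, for $0<\eps\le 1$, the same inequality gives
the ratio $(1+\eps)\rho/\delta$, and the space grows by a factor of
$O(1/\eps)$. For $\rho=1$ and $\eps$ replaced by $\eps\delta$, this is the
ratio $1/\delta+\eps$ of~\cite{Ass17}, with two fewer passes.
\end{remark}

\section{Lower Bound for Single Pass Algorithms}\label{sec:single}

The next theorem was proved in~\cite[Theorems~3.1 and~3.8]{HIMV16} for
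error probability $O(m^{-c})$, by a procedure that recovers a whole random
family from the message. Constant error, and much larger ratios, were
handled in~\cite{AKL16}, whose proof passes through the \textsf{Index}
problem. For the original gap, a direct reduction from \textsf{Index} is
enough. It is elementary and may well be folklore.

\begin{theorem}\label{thm:single}
Let $m\ge4$ and $n\ge4\log m+6$. Any one-way two-party protocol that
distinguishes $\opt=2$ from $\opt=3$ with error probability at most $1/3$
sends $\Omega(mn)$ bits. Hence any single pass algorithm with ratio less
than $3/2$ and this error probability uses $\Omega(mn)$ bits.
\end{theorem}

We use the following \emph{labels}. For $q\ge2$, let
$\ell=\lceil\log q\rceil$, and choose distinct $\ell$-element subsets
$A_1,\dots,A_q$ of a set $A$ of size $2\ell$. This is possible since
$\binom{2\ell}{\ell}\ge2^\ell$. Note that $A_k\subseteq A_i$ only if $k=i$.

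\begin{proof}
Let $q=m-2$ and $t=n-2\ell-1\ge n/2$. The ground set consists of $A$ and
further elements $u_1,\dots,u_t,z$. Alice holds a matrix
$x\in\{0,1\}^{q\times t}$ and forms the sets
\[
  S_k=A_k\cup\{u_h : x_{kh}=1\},\qquad k=1,\dots,q .
\]
To learn $x_{ij}$, Bob forms the sets $\{u_j\}$ and
$T=\U\setminus(A_i\cup\{u_j\})$. These two sets and $S_i$ cover $\U$. Every
cover contains $T$, because of $z$. A single further set completes the
cover only if it contains $A_i\cup\{u_j\}$, and the only set containing
$A_i$ is $S_i$. So $\opt=2$ if $x_{ij}=1$, and $\opt=3$ otherwise.

What remains is the standard bound for \textsf{Index} (see~\cite{KNR99}).
Let $x$ be uniform, let $M$ be Alice's message, of $\sigma$ bits, and let
$R$ be the public coins. Bob can predict each $x_{ij}$ from $(M,R)$ with
error at most $1/3$. By Fano's inequality, with $H_2$ the binary entropy,
\[
  qt-\sigma\le H(x\mid M,R)\le\sum_{i,j}H(x_{ij}\mid M,R)\le qt\,H_2(1/3).
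\]
Thus $\sigma=\Omega(qt)=\Omega(mn)$. A single pass algorithm yields such a
protocol, in which Alice sends its memory after her sets have been read.
\end{proof}

\section{Lower Bound for Multipass Algorithms}\label{sec:multi}

By a reduction from \textsf{Intersection Set Chasing},
\cite[Theorem~5.4]{HIMV16} shows that an exact algorithm with
$\frac1{2\delta}-1$ passes needs $\tOm(mn^\delta)$ space, when $m=O(n)$ and
$\delta\ge\log\log n/\log n$. Assadi~\cite{Ass17} improved this to
$\tOm(mn/p)$ for $p$ passes, using information complexity. The next theorem
implies both bounds.

\begin{theorem}\label{thm:multi}
Let $m\ge n\ge4\log m+6$. Any $p$-pass algorithm that distinguishes
$\opt=3$ from $\opt=4$ with error probability at most $1/3$ uses
$\Omega(mn/p)$ bits.
\end{theorem}

We reduce from \textsf{Set Disjointness}: if Alice and Bob hold
$x,y\in\{0,1\}^N$, then deciding with error at most $1/3$ whether some
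coordinate is $1$ in both takes $\Omega(N)$ bits of
communication~\cite{KS92,Raz92}. Giving the two players complementary sets
is an idea of Nisan~\cite{Nis02}.

\begin{proof}
Let $t=\lfloor n/4\rfloor$ and $q=\lfloor(m-t)/2\rfloor$, both at least $2$,
and take labels $A_1,\dots,A_q\subseteq A$ as in Section~\ref{sec:single}.
The ground set consists of $A$, the elements of
$W=\{u_1,\dots,u_t,v_1,\dots,v_t\}$, two elements $z_1,z_2$, and a set $Z$
of all remaining elements. The set $Z$ is nonempty, as
$2\ell+2t+3\le2\log m+n/2+3\le n$. Given $x,y\in\{0,1\}^{q\times t}$,
define, for $1\le i\le q$ and $1\le j\le t$,
\begin{align*}
  S_i&=\{z_1\}\cup A_i\cup\{u_h : x_{ih}=1\},\\
  T_i&=\{z_2\}\cup(A\setminus A_i)\cup\{v_h : y_{ih}=1\},\\
  R_j&=Z\cup(W\setminus\{u_j,v_j\}).
\end{align*}
Alice holds the sets $S_i$, and Bob holds the others. If $m-t$ is odd, he
also holds the empty set, so that there are exactly $m$ sets.

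The sets $S_1,T_1,R_1,R_2$ cover $\U$. Because of $z_1$, $z_2$ and $Z$,
every cover contains a set of each of the three types. A triple
$S_i,T_k,R_j$ covers $A$ exactly when $A_k\subseteq A_i$, that is, when
$k=i$. It covers $W$ exactly when $x_{ij}=y_{kj}=1$. Hence $\opt=3$ if
$x_{ij}=y_{ij}=1$ for some $(i,j)$, and $\opt=4$ otherwise. The players can
simulate a $p$-pass algorithm with $\sigma$ bits of memory by exchanging
$2p\sigma$ bits, so $p\sigma=\Omega(qt)=\Omega(mn)$.
\end{proof}

\end{document}
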